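\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{On the remainder term in the Hardy inequality:\\ a proof by amplitude and phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Abstract}
We give a short proof of the theorem of Ghoussoub and Moradifam that a radial potential $V(x)=v(|x|)\geq 0$ can be added as a remainder to Hardy's inequality on a ball of radius $R$ exactly when the equation $y''+\frac{1}{r}y'+vy=0$ has a positive solution on $(0,R)$. Both implications come from one identity, the ground state representation written for a complex solution without zeros. The necessity of the condition, which is the harder half, takes one initial value problem and one test function. It involves no limiting process, and the positive solution is given by a formula. The potential is only assumed to be measurable. The same argument gives the best constants in the inequalities of Brezis--V\'azquez, Adimurthi--Chaudhuri--Ramaswamy and Filippas--Tertikas.

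\section{Introduction}
Fix $n\geq 3$ and write $k=\frac{n-2}{2}$. On a bounded domain $\Omega\subset\R^n$ containing the origin, Hardy's inequality reads
\[
\int_\Omega|\nabla u|^2dx\geq k^2\int_\Omega\frac{u^2}{|x|^2}dx\qquad\hbox{for all } u\in H^1_0(\Omega).
\]
The constant $k^2$ cannot be increased, but there is room for a remainder. Brezis and V\'azquez \cite{BV} added a multiple of $\int_\Omega u^2dx$ to the right hand side. Adimurthi, Chaudhuri and Ramaswamy \cite{ACR} added finitely many terms involving iterated logarithms, and Filippas and Tertikas \cite{FT} added an infinite series of such terms. Ghoussoub and Moradifam \cite{GM1} then described all the non-negative radial remainders on a ball. The purpose of this note is to simplify the proof of their theorem.

Throughout, $B$ is the open ball of radius $R$ centered at $0$, $r=|x|$, and $\omega_n$ is the volume of the unit ball. A \emph{solution} of a second order equation is a $C^1$ function, with locally absolutely continuous derivative, that satisfies the equation almost everywhere. When the coefficients are continuous, this is the same as a $C^2$ solution.

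\begin{theorem}[Ghoussoub--Moradifam]\label{main}
Let $v:(0,R)\to[0,\infty)$ be measurable and let $V(x)=v(|x|)$. The two statements below are equivalent.
\begin{enumerate}
\item There is a positive solution on $(0,R)$ of
\begin{equation}\tag{${\rm D}_V$}
y''+\frac{y'}{r}+v(r)y=0.
\end{equation}
\item Every $u\in H^1_0(B)$ satisfies
\begin{equation}\tag{${\rm H}_V$}
\int_B|\nabla u|^2dx-k^2\int_B\frac{u^2}{|x|^2}dx\geq\int_BVu^2dx.
\end{equation}
\end{enumerate}
Furthermore, the best constant $c(V)=\sup\{c;\ ({\rm H}_{cV})\hbox{ holds}\}$ is given by
\begin{equation}\label{best}
c(V)=\sup\{c;\ ({\rm D}_{cV})\hbox{ has a positive solution on }(0,R)\}.
\end{equation}
\end{theorem}

It is also noted in \cite{GM1} that 1) yields the inequality on any domain with the same volume as $B$, provided $k^2r^{-2}+v(r)$ is non-increasing. We prove this at the end of Section \ref{proof}.

That 1) implies 2) is known to follow in a few lines from Jacobi's substitution, also called the ground state representation; see \cite{FS,Caz,HY}, and \cite{KKPZ} for a version based on Riccati inequalities. Our proof of this half is the usual one.

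The converse is where the work lies. In \cite{GM1}, and again for Bessel pairs in \cite{GM2}, one takes first eigenfunctions on a sequence of annuli and extracts a limit by Harnack's inequality, elliptic estimates and a diagonal argument. One then averages over spheres, and uses a theorem of Wintner to turn the resulting supersolution into a solution. The converse can also be derived from the Allegretto--Piepenbrink theorem (see \cite{LSV}), which is itself proved by exhaustion and Harnack's inequality. The most elementary earlier route that we know is through Sturm theory \cite[Chapter XI, \S6]{Har}. There one first shows that no nontrivial solution has two zeros, then constructs solutions that are positive on compact subintervals, and finally passes to a limit to reach the open interval.

The proof below needs none of these steps. We start from a complex solution $y=\rho e^{i\theta}$ without zeros, which is available whether or not 1) holds. The identity already used for the first half then turns $({\rm H}_V)$, on radial functions, into Wirtinger's inequality $\int g'^2\geq\int g^2$ on the range of $\theta$. A single sine function shows that this range lies in an interval $(a,a+\pi)$, and so $\rho\sin(\theta-a)$ is a positive solution. As a by-product, the inequality can be decided from any one basis of solutions.

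\begin{corollary}\label{phase}
Let $0\leq v\in L^1_{\rm loc}(0,R)$, and let $y_1,y_2$ be linearly independent real solutions of $({\rm D}_V)$. Then $({\rm H}_V)$ holds if and only if a continuous argument of $y_1+iy_2$ ranges over an interval of length at most $\pi$.
\end{corollary}

The tools are classical. Writing solutions through an amplitude and a phase goes back to Bohl \cite{Boh}; see Harrell and Wong \cite{HW} for an account, including the use of complex solutions to avoid zeros. The relation between the total phase, the number $\pi$ and the zeros of solutions appears in Milne's eigenvalue condition \cite{Mil} and in Bor\r{u}vka's theory of phases \cite{Bor}. Corollary \ref{phase} is the counterpart of that relation for Hardy's inequality. For such changes of variable in oscillation theory see also \cite{AHL}. Pinchover and Versano \cite{PV} use the related Ermakov--Pinney equation to construct Hardy weights. What we contribute is the proof of Theorem \ref{main} obtained by putting Bohl's amplitude into the ground state representation, which we have not found in the literature.

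Apart from standard facts of integration and Sobolev spaces, the proof of Theorem \ref{main} quotes only the existence theorem for linear equations \cite[Chapters 1--2]{Zet}: if $v\in L^1_{\rm loc}(0,R)$, then $({\rm D}_V)$ has a solution on all of $(0,R)$ with any prescribed values of $y$ and $y'$ at an interior point.

\section{An amplitude-phase identity}
Denote by
\[
Q(u)=\int_B\Big(|\nabla u|^2-\Big(\frac{k^2}{r^2}+v(r)\Big)u^2\Big)dx
\]
the difference between the two sides of $({\rm H}_V)$.

\begin{lemma}\label{identity}
Let $y=\rho e^{i\theta}$ be a complex solution of $({\rm D}_V)$ with no zeros in $(0,R)$, where $\rho=|y|$ and $\theta$ is real and continuous. Set $w=r^{-k}\rho$. Then, for every real Lipschitz function $f$ with compact support in $B\setminus\{0\}$,
\begin{equation}\label{id}
Q(wf)=\int_Bw^2\big(|\nabla f|^2-\theta'(r)^2f^2\big)dx.
\end{equation}
\end{lemma}

\noindent{\bf Proof:} Since $y$ has no zeros, $\rho$ and $\theta$ are as regular as $y$, and $v=-(y''+y'/r)/y$ is locally integrable. Multiplying $({\rm D}_V)$ by $e^{-i\theta}$ and taking the real part gives $\rho''+\rho'/r+(v-\theta'^2)\rho=0$. As $n-1=2k+1$, it follows that
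\[
r^{1-n}(r^{n-1}w')'=r^{-k}\Big(\rho''+\frac{\rho'}{r}-\frac{k^2}{r^2}\rho\Big)=-\Big(\frac{k^2}{r^2}+v-\theta'^2\Big)w.
\]
Now $|\nabla(wf)|^2=w^2|\nabla f|^2+w'\,\partial_r(wf^2)$. Integrating the last term by parts along each ray, we get
\[
\int_B|\nabla(wf)|^2dx=\int_Bw^2|\nabla f|^2dx+\int_B\Big(\frac{k^2}{r^2}+v-\theta'^2\Big)w^2f^2dx,
\]
which is (\ref{id}). \hfill$\Box$

\section{Proof of the main theorem}\label{proof}

\noindent{\bf 1) implies 2).} Apply Lemma \ref{identity} to the positive solution, with $\theta=0$ and $f=u/w$. It gives $Q(u)\geq0$ for all $u\in C_c^\infty(B\setminus\{0\})$. These functions are dense in $H^1_0(B)$. Indeed, if $u\in C_c^\infty(B)$ and $\eta\in C_c^\infty(\R^n)$ equals $1$ near $0$, then $\int|\nabla(u(x)\eta(x/\varepsilon))|^2dx=O(\varepsilon^{n-2})\to0$. Since $k^2r^{-2}+v\geq0$, Fatou's lemma along an almost everywhere convergent approximating sequence extends $({\rm H}_V)$ to $H^1_0(B)$.

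\medskip
\noindent{\bf 2) implies 1).} Taking $u=1$ on an annulus in $({\rm H}_V)$ shows that $v\in L^1_{\rm loc}(0,R)$. Let $y$ be the solution of $({\rm D}_V)$ with $y(R/2)=1$ and $y'(R/2)=2i/R$. The derivative $(r\bar yy')'=r|y'|^2-rv|y|^2$ is real, so
\begin{equation}\label{wronskian}
r\im(\bar yy')=1\qquad\hbox{on }(0,R).
\end{equation}
Hence $y$ has no zeros. Writing $y=\rho e^{i\theta}$ and $w=r^{-k}\rho$, we see that (\ref{wronskian}) says $r^{n-1}w^2\theta'=r\rho^2\theta'=1$. In particular, $\theta$ is a $C^1$ diffeomorphism of $(0,R)$ onto an open interval $I$. For a Lipschitz function $g$ with compact support in $I$, take $f=g(\theta(r))$ in (\ref{id}). Then $wf\in H^1_0(B)$, and
\[
0\leq Q(wf)=n\omega_n\int_0^R\big(g'(\theta)^2-g(\theta)^2\big)\,\theta'\,dr=n\omega_n\int_I\big(g'(t)^2-g(t)^2\big)dt.
\]
If $[b,b+\ell]\subset I$, let $g(t)=\sin\frac{\pi(t-b)}{\ell}$ on this segment and $g=0$ elsewhere. The last integral is then $\frac{\pi^2-\ell^2}{2\ell}$, so $\ell\leq\pi$. Therefore $I\subset(a,a+\pi)$ for some $a\in\R$, and
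\[
\im(e^{-ia}y)=\rho\sin(\theta-a)
\]
is a positive solution of $({\rm D}_V)$ on $(0,R)$.

\medskip
\noindent{\bf The best constant.} By the equivalence applied to $cv$, the two sets of constants in the theorem have the same elements $c\geq0$. Both contain $0$, since $y=1$ solves the equation for $c=0$. This proves (\ref{best}). \hfill$\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{phase}:} For $y=y_1+iy_2$, the quantity $r\im(\bar yy')=r(y_1y_2'-y_1'y_2)$ is a nonzero constant. Multiplying $y$ by a positive number and conjugating if necessary, we obtain (\ref{wronskian}) without changing the length $|I|$ of the range of its argument. The proof above used only (\ref{wronskian}). It shows that 2) implies $|I|\leq\pi$, that $|I|\leq\pi$ implies 1), and that 1) implies 2). \hfill$\Box$

\medskip
\noindent{\bf Other domains.} Let $\Omega\ni0$ be a bounded domain with $|\Omega|=|B|$. Suppose that $v\geq0$, that $W=k^2r^{-2}+v$ is non-increasing on $(0,\sup_\Omega|x|)$, and that 1) holds. We use Schwarz symmetrization, as in \cite{GM1}. For $u\in H^1_0(\Omega)$, the symmetric decreasing rearrangement $u^*$ of $|u|$ lies in $H^1_0(B)$, and
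\[
\int_\Omega Wu^2dx\leq\int_BW(u^*)^2dx\leq\int_B|\nabla u^*|^2dx\leq\int_\Omega|\nabla u|^2dx.
\]
The middle inequality is $({\rm H}_V)$, and the outer ones are those of Hardy--Littlewood and P\'olya--Szeg\H{o} \cite[Theorem 3.4 and Lemma 7.17]{LL}. Thus the improved Hardy inequality holds on $\Omega$.

\section{Applications}
The best constants below are known \cite{BV,FT,GM1}. We show how each can be read off from the phase of an explicit solution.

\medskip
\noindent{\bf 1) The remainder of Brezis and V\'azquez.} For $v\equiv c>0$, a basis of solutions is given by the Bessel functions $y_1=J_0(\sqrt c\,r)$ and $y_2=Y_0(\sqrt c\,r)$, whose Wronskian is positive. As $r\to0$ we have $y_1\to1$ and $y_2\to-\infty$. So the argument of $y_1+iy_2$ increases strictly from $-\frac\pi2$, and it reaches $\frac\pi2$ when $\sqrt c\,r$ is the first zero $z_0$ of $J_0$. By Corollary \ref{phase}, $({\rm H}_V)$ holds exactly when $c\leq z_0^2/R^2$.

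\medskip
\noindent{\bf 2) The logarithmic remainders.} For $\beta\in\{0,1\}$ and $D>0$, define
\[
L_1=\beta+\log\frac Dr,\qquad L_{j+1}=\beta+\log L_j,\qquad P_j=L_1\cdots L_j,
\]
and assume that $L_1,\dots,L_m$ are positive on $(0,R)$. The case $\beta=0$, with $D/R$ large, gives the weights of \cite{ACR}. The case $\beta=1$, with $D\geq R$, gives those of \cite{FT}.

Let $\delta=-r\frac{d}{dr}$, $S=\sum_{j=1}^mP_j^{-1}$ and $T=\sum_{j=1}^mP_j^{-2}$. By induction $\delta\log L_j=P_j^{-1}$, and hence
\[
\delta\log P_m=S,\qquad\delta S=-\sum_{1\leq i\leq j\leq m}\frac{1}{P_iP_j}=-\frac{S^2+T}{2}.
\]
For $\mu\geq0$, set $y=P_m^{1/2}e^{i\mu\log L_m}$. Then $\delta y/y=S/2+i\mu/P_m$, and so
\[
r^2\,\frac{y''+y'/r}{y}=\frac{\delta^2y}{y}=\delta\Big(\frac S2+\frac{i\mu}{P_m}\Big)+\Big(\frac S2+\frac{i\mu}{P_m}\Big)^2=-\frac T4-\frac{\mu^2}{P_m^2}.
\]
Thus $y$ solves $({\rm D}_V)$ for
\[
v(r)=\frac{1}{4r^2}\sum_{j=1}^m\frac{1}{P_j^2}+\frac{\mu^2}{r^2P_m^2}.
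\]
If $\mu=0$, then $y$ is positive, and the inequality holds on $B$ and on each of its subdomains. For $\beta=1$, monotone convergence as $m\to\infty$ gives the infinite series of \cite{FT}. If $\mu>0$, the phase $\mu\log L_m$ tends to infinity as $r\to0$, so by Corollary \ref{phase} the inequality fails on every ball centered at the origin. The coefficient $\frac14$ of the last term is therefore optimal on every domain $\Omega$ with $0\in\Omega\subset B$.

\end{document}
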